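\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\title[Affineness and linearity of ind-groups]{Affineness and linearity of
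ind-groups via poles of logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E65; Secondary 14L10, 14L40, 20G05}
\keywords{ind-group, faithful representation, Rosenlicht's theorem,
adjoint group, logarithmic derivative}
\begin{document}
\begin{abstract}
We settle the linearity problem for ind-groups over an algebraically closed
field of characteristic zero. Every ind-group with a faithful linear
representation is affine, but there is a connected affine ind-group with no
such representation. Both properties can fail only because of the centre.
Extending a theorem of Rosenlicht, we show that a connected ind-group modulo
its centre is an affine linear ind-group, and that the group itself is affine
if and only if its centre is. We also prove that, over an uncountable field,
a bijective homomorphism of ind-groups with injective differential is an
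isomorphism.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero.
Varieties are reduced and separated, but may be reducible.
An \emph{ind-group} is a group $G$ exhausted by a chain
\[
 e\in G_0\subseteq G_1\subseteq\cdots
\]
of varieties and closed immersions, such that multiplication and inversion
are ind-morphisms \cite{Sh,FK}. It is \emph{affine} if all the $G_N$ are
affine. A \emph{representation} of $G$ is a linear action on a vector space
$V$ of at most countable dimension for which $G\times V\to V$ is an
ind-morphism. We call $G$ \emph{linear} if it has a faithful representation.

The structure theory of algebraic groups starts from two facts. An algebraic
group is affine if and only if it is linear, and a connected algebraic group
modulo its centre is affine (Rosenlicht \cite{Ro}; see also \cite{Br}).
The classical proofs break down for ind-groups. The coordinate ring of an
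affine ind-group is in general not a representation, and an injective
homomorphism need not be a closed immersion. Our first two theorems
determine which of these facts survive.

\begin{theorem}\label{thm:structure}
Let $G$ be a connected ind-group with centre $Z$.
\begin{enumerate}
\item The group $G/Z$ has the structure of an affine linear ind-group for
which the projection $G\to G/Z$ is a morphism.
\item The ind-group $G$ is affine if and only if $Z$ is affine, if and only
if every connected algebraic subgroup of $Z$ is affine.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:affine}
An ind-group is affine if and only if all its algebraic subgroups are affine.
In particular, every linear ind-group is affine, and so is every ind-group
filtered by quasi-affine varieties.
\end{corollary}

\begin{theorem}\label{thm:nonlinear}
There is a connected affine ind-group $G$ with a central subgroup isomorphic
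to $\Gm$ that acts trivially in every representation of $G$.
Thus $G$ is not linear.
\end{theorem}

Theorem~\ref{thm:nonlinear} gives a negative answer to the question whether
every affine ind-group has a faithful representation in the sense of Furter
and Kraft \cite[Section~2.6]{FK}. To our knowledge, neither implication
between affineness and linearity had been decided. The closest earlier
result is that the centre of a connected affine ind-group is the kernel of
the adjoint representation \cite{FK}. This concerns $G/Z$ only as an
abstract group. Theorem~\ref{thm:structure} cannot be obtained from an
analogue of the Barsotti--Chevalley theorem, because that analogue is false;
see Remark~\ref{rem:chevalley}.

Our third theorem concerns homomorphisms. Contrary to a claim in \cite{Sh},
a proper closed subgroup of a connected ind-group can have the same Lie
algebra as the whole group \cite[Theorem~17.3.1]{FK}. Also, the bijective
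homomorphism $\Aut\KK\langle x,y\rangle\to\Aut\KK[x,y]$ is not an
isomorphism, since its differential has a kernel \cite{BW,FK}.
Furter and Kraft proved that a bijective homomorphism from a connected
ind-group onto a \emph{strongly smooth} one is an isomorphism \cite{FK}.
The following criterion needs no smoothness assumption.

\begin{theorem}\label{thm:iso}
Let $\varphi:G\to H$ be a homomorphism of ind-groups such that $d\varphi_e$
is injective. Then every restriction $\varphi|_{G_N}$ is a finite morphism,
and it is a closed immersion if $\varphi$ is injective. If $\varphi$ is
bijective and $\KK$ is uncountable, then $\varphi$ is an isomorphism.
\end{theorem}

Theorems~\ref{thm:structure} and~\ref{thm:iso} rest on the extension lemma
(Lemma~\ref{lem:extension}). For a morphism $\alpha:C\setminus\{p\}\to G$
from a punctured smooth curve, with logarithmic derivative
$\delta\alpha=d\alpha\cdot\alpha^{-1}$, it gives
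\begin{equation}\label{eq:criterion}
 \alpha\text{ extends to }p
 \quad\Longleftrightarrow\quad
 \delta\alpha\text{ has no pole at }p.
\end{equation}
If there is a pole, its leading coefficient generates a one-parameter
subgroup. These statements let us test properness inside a
finite-dimensional subspace of $\Lie G$.

We take the calculus of logarithmic derivatives on ind-groups from
Perepechko and Zaidenberg \cite{PZ}, who use it to compare solvability of
$G$ and of $\Lie G$; see also the earlier work of Perepechko \cite{P} on
neutral components of automorphism groups. The idea of attaching a
one-dimensional subgroup to a branch at infinity is due to Peterzil and
Steinhorn \cite{PS} for o-minimal groups. Kamensky, Starchenko and Ye
\cite{KSY} developed it for linear algebraic groups.

Section~\ref{sec:prelim} collects the facts we need, and
Section~\ref{sec:extension} proves the extension lemma.
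Theorems~\ref{thm:structure} and~\ref{thm:iso} are deduced in
Section~\ref{sec:proofs}. Section~\ref{sec:nonlinear}, which can be read
independently, contains the construction for Theorem~\ref{thm:nonlinear}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ind-groups and varieties}

Let $G$ be an ind-group. We write $\g:=\Lie G=\bigcup_NT_eG_N$, and $\zz$
for the centre of $\g$. A \emph{closed algebraic subset} of $G$ is a closed
subvariety of some $G_N$, and an \emph{algebraic subgroup} is a subgroup
that is such a subset. A morphism or rational map from a variety to $G$
takes values in some $G_N$ by definition. The following facts will be used.
\begin{enumerate}
\item The neutral component $G^\circ$ is an open and closed subgroup. Any
two of its points lie in the image of a smooth irreducible curve
\cite[Proposition~2.2.1]{FK}.
\item The adjoint action on $\g$ is a representation
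\cite[Lemma~2.1]{PZ}.
\item The image of an algebraic group $S$ under a homomorphism to $G$ is an
algebraic subgroup, whose Lie algebra is the image of $\Lie S$. Indeed, the
closure of the image is an algebraic group, so the classical statement
applies. A representation of $S$ is a union of finite-dimensional rational
ones, since every orbit spans a finite-dimensional subspace.
\item A morphism of varieties $f:X\to X'$ is proper if it satisfies the
following \emph{curve criterion}. Whenever $\alpha:C\setminus\{p\}\to X$ is
a morphism from a punctured smooth curve and $f\circ\alpha$ extends to $p$,
the map $\alpha$ extends to some point over $p$ in a finite cover of $C$.
To see this, take a curve through a boundary point of a compactification of
$X$ over $X'$.
\end{enumerate}

\subsection{Logarithmic derivatives}

Let $\alpha:X\to G$ be a morphism from a smooth irreducible variety. For
$v\in T_qX$, let $\delta\alpha(v)\in\g$ be the right translate of
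$d\alpha_q(v)$ by $\alpha(q)^{-1}$. Equivalently, we differentiate
$(q',q)\mapsto\alpha(q')\alpha(q)^{-1}$ in $q'$ along the diagonal. Hence, if
$\alpha(X)\alpha(X)^{-1}\subseteq G_M$, then $\delta\alpha$ is a regular
$1$-form with values in the finite-dimensional space $T_eG_M$.
Its formation commutes with pullbacks and with homomorphisms of ind-groups.
For morphisms $\alpha,\beta:X\to G$ and $y\in\g$, one has
\begin{gather}
 \delta(\alpha\beta)=\delta\alpha+\Ad(\alpha)\delta\beta,\qquad
 \delta(\alpha^{-1})=-\Ad(\alpha)^{-1}\delta\alpha,\label{eq:product}\\
 d\bigl(\Ad(\alpha)y\bigr)=[\delta\alpha,\Ad(\alpha)y].\label{eq:adjoint}
\end{gather}
This is \cite[Lemma~2.6]{PZ} when $X$ is a curve, and the general case
follows by restriction to curves. Applying \eqref{eq:adjoint} to
$\alpha^{-1}$ yields
\begin{equation}\label{eq:recover}
 [\delta\alpha,y]=-\Ad(\alpha)\,d\bigl(\Ad(\alpha)^{-1}y\bigr).
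\end{equation}
A morphism from $X$ with zero differential is constant. Therefore
\eqref{eq:product} gives
\begin{equation}\label{eq:unique}
 \delta\alpha=\delta\beta\quad\Longrightarrow\quad
 \beta^{-1}\alpha\text{ is constant}.
\end{equation}

\subsection{Central curves}

The next lemma is known in special cases. For affine $G$, part (1) is in
\cite{FK}. For commuting families of automorphisms of an affine variety,
the algebraicity in part (2) is \cite[Theorem~B]{CRX}.

\begin{lemma}\label{lem:central}
Let $G$ be connected, with centre $Z$.
\begin{enumerate}
\item One has $Z=\ker\Ad$.
\item Let $\gamma:C\to G$ be a morphism from a smooth irreducible curve with
$e\in\gamma(C)$. Suppose that $\delta\gamma$ takes values in $\zz\cap\vv$
for a finite-dimensional subspace $\vv\subseteq\g$. Then $\gamma(C)$ lies in
a connected algebraic subgroup $S'\subseteq Z$ with $\Lie S'\subseteq\vv$.
\end{enumerate}
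\end{lemma}

\begin{proof}
(1) Clearly $Z\subseteq\ker\Ad$. If $\Ad(g)=1$ and $\gamma$ is a curve
through $e$, then $\delta(g\gamma g^{-1})=\delta\gamma$, so
$g\gamma g^{-1}=\gamma$ by \eqref{eq:unique}. Such curves cover $G$.

(2) By \eqref{eq:adjoint}, $\Ad(\gamma)$ is constant, so
$\gamma(C)\subseteq Z$ by (1). Consider the morphisms
\[
 \gamma_n:C^{2n}\longrightarrow Z,\qquad
 (q_1,q_1',\ldots,q_n,q_n')\longmapsto
 \prod_{i=1}^n\gamma(q_i)\gamma(q_i')^{-1}.
\]
By \eqref{eq:product}, $\delta\gamma_n$ takes values in $\vv$. Hence the
closures of their images form an increasing chain of irreducible varieties
of dimension at most $\dim\vv$. The chain stabilizes, and its last term $S'$
is closed under multiplication and inversion. For large $n$, the morphism
$\gamma_n:C^{2n}\to S'$ is dominant, so its differential is surjective at a
general point. Thus $\Lie S'\subseteq\vv$.
\end{proof}

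\section{The extension lemma}\label{sec:extension}

Since $G$ is not assumed to be affine, we can only use functions defined
near $e$. We therefore study $\alpha(q')\alpha(q)^{-1}$ near the diagonal
instead of $\alpha$ itself.

Set $\OO:=\varprojlim_N\OO_{G_N,e}$. The transition maps are surjective, so
$\OO$ surjects onto every $\OO_{G_N,e}$. An element $x\in\g$ defines an
operator $D_x$ on $\OO$, namely differentiation along the right-invariant
field with value $x$ at $e$. Explicitly, let $x\in T_eG_i$ and $f\in\OO$.
We pull $f$ back under the multiplication $G_i\times G_N\to G$ and
differentiate along $x$ in the first factor. This gives the $N$th component
of $D_xf$.

Let $\Phi:X\to G$ be a morphism from a smooth variety and let $\theta$ be a
vector field on $X$. Write $\delta\Phi(\theta)=\sum_i\eta_ix_i$, a finite
sum with $x_i\in\g$ and regular functions $\eta_i$. Near any point of
$\Phi^{-1}(e)$, the chain rule gives
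\begin{equation}\label{eq:chain}
 \theta(\Phi^*f)=\sum_i\eta_i\,\Phi^*(D_{x_i}f)\qquad(f\in\OO).
\end{equation}

\begin{lemma}\label{lem:surface}
Let $(t,u)$ be local coordinates at a point $o$ of a smooth irreducible
surface $\Sigma$, and let $\Gamma$ be the component of $\{u=0\}$ through $o$.
Let $\Phi:\Sigma\dashrightarrow G$ be a rational map that is defined and
equal to $e$ at the general points of $\Gamma$. If $\delta\Phi(\partial_u)$
is regular at $o$, then $\Phi$ is regular at $o$ and $\Phi(o)=e$.
\end{lemma}

\begin{proof}
Set $A:=\OO_{\Sigma,o}$, and let $B$ be its localization at the prime ideal
$uA$. Both rings are stable under $\partial_u$. For $f\in\OO$ we have
$\Phi^*f\in f(e)+uB$. Let $M\subseteq B$ be the $A$-module generated by all
the $\Phi^*f$. Then $M\subseteq A+uB$. Moreover, $\partial_uM\subseteq M$ by
\eqref{eq:chain} and the hypothesis.

We claim that $M\subseteq A+u^nB$ for all $n\geq1$. Assume this for $n$, and
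let $h=a+u^nb\in M$ with $a\in A$ and $b\in B$. Since
\[
 \partial_uh=\partial_ua+nu^{n-1}b+u^n\partial_ub
\]
lies in $M$ and $n$ is invertible, we get $u^{n-1}b\in A+u^nB$. Multiplying
by $u$ shows that $h\in A+u^{n+1}B$, which proves the claim.

Now write $h\in M$ as $a/c$ with $a,c\in A$. For every $n$, there is
$a_n\in A$ such that
\[
 a-ca_n\in A\cap u^nB=u^nA.
\]
Krull's intersection theorem gives $a\in cA$, that is, $h\in A$.

Thus, if $\Phi$ takes values in $G_N$, the coordinates on an affine
neighbourhood of $e$ in $G_N$ pull back to functions regular at $o$.
Hence $\Phi$ is regular at $o$. Restriction to $\Gamma$ gives $\Phi(o)=e$.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $C$ be a smooth irreducible curve with a local parameter $t$ at $p\in C$,
and let $\alpha:C\setminus\{p\}\to G$ be a morphism. Write
$\delta\alpha=t^{-n}\xi\,dt$, where $n\geq0$ and $\xi$ is a $\g$-valued
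function regular at $p$. Set $x:=\xi(p)$.
\begin{enumerate}
\item If $n=0$, then $\alpha$ extends to a morphism $C\to G$.
\item If $n=1$, there is a homomorphism $\lambda:\Gm\to G$ with
$\delta\lambda=x\,ds/s$.
\item If $n\geq2$, there is a homomorphism $\lambda:\Ga\to G$ with
$\delta\lambda=x\,ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
After shrinking $C$, we may assume that $t:C\to\mathbb A^1$ is \'etale and
vanishes only at $p$. For $(q,q')\in C\times C$, we abbreviate $t=t(q)$ and
$t'=t(q')$. The surface
\[
 \{(q,q',u)\in C\times C\times\mathbb A^1\mid t'=t+ut^n\}
\]
is \'etale over the plane with coordinates $(t,u)$. Let $\Sigma$ be its
component through $o:=(p,p,0)$. Near $o$, the curve $\{u=0\}$ is the diagonal
$\{q'=q\}$, since $t$ is \'etale. So the rational map
\[
 \Phi(q,q',u):=\alpha(q')\alpha(q)^{-1}
\]
equals $e$ at the general points of this curve. The field $\partial_u$ keeps
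$q$ fixed, and $\partial_ut'=t^n$. Therefore
\begin{equation}\label{eq:rescaled}
 \delta\Phi(\partial_u)=(t/t')^n\,\xi(q')=
 \begin{cases}
 \xi(q'),& n=0,\\
 (1+ut^{n-1})^{-n}\,\xi(q'),& n\geq1.
 \end{cases}
\end{equation}
This function is regular at $o$. By Lemma~\ref{lem:surface}, $\Phi$ is
regular near $o$ and $\Phi(o)=e$.

Let $n=0$. Then $\Sigma\simeq C\times C$, and $\Phi$ is regular at $(q_0,p)$
for some $q_0\neq p$. The formula $\alpha(q')=\Phi(q_0,q')\alpha(q_0)$
extends $\alpha$ to $p$. This proves (1).

Let $n\geq1$. Then $\Sigma$ contains the line $\{(p,p,u)\}$, which is tangent
to $\partial_u$. The restriction of $\Phi$ to this line is a rational map
$\lambda$, equal to $e$ at $u=0$. Set $s:=1+u$ if $n=1$, and $s:=u$ if
$n\geq2$. By \eqref{eq:rescaled}, $\delta\lambda$ equals $x\,ds/s$ in the
first case and $x\,ds$ in the second. By (1), $\lambda$ is regular on all of
$\Gm$, respectively $\Ga$.

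Write the law of this group multiplicatively. The form $\delta\lambda$ is
translation invariant, so \eqref{eq:unique} shows that
$\lambda(s)^{-1}\lambda(ss_0)$ is independent of $s$. Its value at the
neutral element is $\lambda(s_0)$. Hence $\lambda$ is a homomorphism.
\end{proof}

\begin{remark}
Criterion \eqref{eq:criterion} fails in characteristic $\ell>0$: the curve
$t\mapsto t^{-\ell}$ in $\Ga$ has zero logarithmic derivative.
\end{remark}

\section{Proofs of the structure theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Choose $M$ with $\varphi(G_N)\subseteq H_M$. Let
$\alpha:C\setminus\{p\}\to G_N$ be a morphism such that $\varphi\circ\alpha$
extends to $p$. Then $d\varphi_e(\delta\alpha)=\delta(\varphi\circ\alpha)$
is regular at $p$. Since $d\varphi_e$ is injective, so is $\delta\alpha$
regular at $p$. By Lemma~\ref{lem:extension}, $\alpha$ extends to $p$, and
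$\alpha(p)\in G_N$ because $G_N$ is closed. Thus $G_N\to H_M$ is proper.

By translation, its differential is injective at every point. So it is also
unramified, and hence finite. An injective finite unramified morphism of
varieties over $\KK$ is a closed immersion.

Suppose that $\varphi$ is bijective and $\KK$ is uncountable. Each $H_M$ is
the increasing union of the closed subsets $H_M\cap\varphi(G_N)$, so
$H_M\subseteq\varphi(G_N)$ for some $N$. Hence $\varphi^{-1}|_{H_M}$ is a
morphism.
\end{proof}

\begin{remark}
The last assertion needs $\KK$ to be uncountable. For countable $\KK$, it
fails for the identity map from the discrete group $\KK$ to $\Ga$;
cf.\ \cite[Section~7.2]{KZ}.
\end{remark}

The adjoint representation need not have injective differential. We deal
with its kernel by removing central poles one at a time. Let $\mathcal A$ be
the algebra of functions on $G$ generated by the matrix coefficients
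\[
 g\longmapsto\ell\bigl(\Ad(g)^{\pm1}y\bigr),\qquad y\in\g,\quad\ell\in\g^*.
\]

\begin{proposition}\label{prop:torsor}
Let $G$ be connected, with centre $Z$, and let $Y\subseteq G$ be a closed
algebraic subset. There is a connected algebraic subgroup $S\subseteq Z$
such that $W:=\overline{YS}$ is an $S$-torsor over an affine variety $X$.
Moreover, $\mathcal A|_W$ is a finitely generated subalgebra of $\OO(X)$,
and $\OO(X)$ is finite over it.
\end{proposition}

\begin{proof}
Choose $M$ with $YY^{-1}\subseteq G_M$, and set $\vv:=T_eG_M$. Consider the
connected algebraic subgroups of $Z$ whose Lie algebras lie in $\vv$. The
product of two such subgroups is another one, and their dimensions are
bounded. So one of them contains all the others; we call it $S$.

\smallskip
\emph{Step 1: for every smooth curve $\alpha:C\to W$, the form
$\delta\alpha$ takes values in $\vv$.}
We may assume that $\alpha(C)\subseteq W':=\overline{Y'S}$ for an irreducible
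component $Y'$ of $Y$. The multiplication map
$Y'_{\mathrm{reg}}\times S\to W'$ is dominant. By \eqref{eq:product}, its
logarithmic derivative takes values in $\vv+\Lie S=\vv$.
Let $\nu:\widetilde W\to W'$ be a resolution of singularities. By generic
smoothness, $\delta\nu$ takes values in $\vv$ on a dense open set, and hence
everywhere. After passing to a finite cover of $C$, we can lift $\alpha$ to
$\widetilde W$. The assertion follows.

\smallskip
\emph{Step 2: the quotient and a map to an affine space.}
The morphism $S\times W\to W\times W$, $(s,w)\mapsto(sw,w)$, is an
isomorphism onto the scheme-theoretic preimage of $S$ under
$(w',w)\mapsto w'w^{-1}$. In particular, it is a closed immersion. The
quotient by a flat equivalence relation of finite type is an algebraic space
\cite[Corollary~6.3]{Ar}. Thus $X:=W/S$ is a reduced separated algebraic
space of finite type, and $W\to X$ is an $S$-torsor.

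Since $\dim\vv<\infty$, there is a finite-dimensional subspace
$V_1\subseteq\g$ whose centralizer in $\vv$ is $\zz\cap\vv$. We choose
finite-dimensional subspaces $V_2,V_3\subseteq\g$ such that
$\Ad(w)^{-1}V_1\subseteq V_2$ and $\Ad(w)V_2\subseteq V_3$ for all $w\in W$.
The morphism
\[
 \psi:W\longrightarrow E:=\Hom(V_1,V_2)\times\Hom(V_2,V_3),\qquad
 w\longmapsto\bigl(\Ad(w)^{-1}|_{V_1},\,\Ad(w)|_{V_2}\bigr),
\]
is $S$-invariant, so it induces $\bar\psi:X\to E$. For a curve $\alpha$ in
$W$ and $y\in V_1$, formula \eqref{eq:recover} expresses $[\delta\alpha,y]$
through $\psi\circ\alpha$ and its differential. Together with Step~1, this
has two consequences.
\begin{itemize}
\item[(a)] If $\psi\circ\alpha$ is constant, then $\delta\alpha$ takes values
in $\zz\cap\vv$.
\item[(b)] If $\psi\circ\alpha$ extends to a puncture $p$, then all
coefficients of the polar part of $\delta\alpha$ at $p$ lie in $\zz\cap\vv$.
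\end{itemize}

\smallskip
\emph{Step 3: $\bar\psi$ has finite fibres.}
Let $\alpha:C\to W$ be a smooth irreducible curve in a fibre of $\psi$, and
fix $q_0\in C$. The curve $\gamma:=\alpha\cdot\alpha(q_0)^{-1}$ satisfies
$\delta\gamma=\delta\alpha$. By (a), Lemma~\ref{lem:central}(2) and the
choice of $S$, it lies in $S$. Thus each irreducible component of a fibre of
$\psi$ lies in a single $S$-orbit, as required. An algebraic space that is
separated and quasi-finite over a scheme is a scheme
\cite[Chapter~II, \S6]{Kn}. Hence $X$ is a variety.

\smallskip
\emph{Step 4: $\bar\psi$ is proper.}
We check the curve criterion. A punctured curve in $X$ lifts to $W$ after
passing to a finite cover and shrinking it around a point over the puncture.
So let $\alpha:C\setminus\{p\}\to W$ be a morphism such that
$\psi\circ\alpha$ extends to $p$. We show that its image in $X$ extends to
$p$, by induction on the order $n$ of the pole of $\delta\alpha$.
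For $n=0$, this follows from Lemma~\ref{lem:extension}(1), since $W$ is
closed in $G$.

Let $n\geq1$, and let $t$, $x$ and $\lambda$ be as in
Lemma~\ref{lem:extension}. By (b), $x\in\zz\cap\vv$. Hence the image of
$\lambda$ lies in $S$ by Lemma~\ref{lem:central}(2). On a punctured
neighbourhood of $p$, set
\[
 \sigma:=\lambda(t^{-1})\quad\text{if }n=1,\qquad
 \sigma:=\lambda\Bigl(\frac{t^{1-n}}{n-1}\Bigr)\quad\text{if }n\geq2.
\]
In both cases $\delta\sigma=-t^{-n}x\,dt$. Since $\sigma$ is central,
$\delta(\sigma\alpha)=\delta\sigma+\delta\alpha$, and this form has a pole
of order less than $n$. The curve $\sigma\alpha$ lies in $W$ and has the
same image in $X$ as $\alpha$. This completes the induction.

\smallskip
By Steps~3 and~4, $\bar\psi$ is finite. So $X$ is affine. The functions in
$\mathcal A$ are $S$-invariant, and therefore
\[
 \bar\psi^*\OO(E)\subseteq\mathcal A|_W\subseteq\OO(X).
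\]
As $\OO(X)$ is a finite module over the noetherian ring $\OO(E)$, the
remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We begin with (2). Closed subgroups of an affine ind-group are affine.
Conversely, suppose that every connected algebraic subgroup of $Z$ is
affine, and apply Proposition~\ref{prop:torsor} to $Y=G_N$. Then $W$ is a
torsor under an affine group over an affine variety, so it is affine. Hence
its closed subvariety $G_N$ is affine.

For (1), choose inductively subsets $W_0\subseteq W_1\subseteq\cdots$ as in
Proposition~\ref{prop:torsor}, with $G_N\subseteq W_N$. Set
$Q_N:=\Spec(\mathcal A|_{W_N})$. By the proposition, $Q_N$ is an affine
variety and $W_N\to Q_N$ is surjective. By Lemma~\ref{lem:central}(1), two
points have the same image if and only if they are congruent modulo $Z$.
So $Q_N$ is identified with the image of $W_N$ in $G/Z$.
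The restriction maps $\mathcal A|_{W_{N+1}}\to\mathcal A|_{W_N}$ are
surjective. Thus the $Q_N$ make $G/Z$ into an affine ind-variety, and
$G\to G/Z$ is a morphism.

Inversion preserves $\mathcal A$, so it is a morphism of $G/Z$. Given
$y\in\g$, let $y_1,\ldots,y_r$ be a basis of the span of $\Ad(W_N)y$, and
choose $\ell_i\in\g^*$ dual to it. For $g,h\in W_N$, we have
\[
 \ell\bigl(\Ad(gh)y\bigr)
 =\sum_{i=1}^r\ell\bigl(\Ad(g)y_i\bigr)\,\ell_i\bigl(\Ad(h)y\bigr).
\]
There is a similar formula for $\Ad(gh)^{-1}$. Hence multiplication pulls
$\mathcal A$ back into $\OO(Q_N)\otimes\OO(Q_N)$, and $G/Z$ is an ind-group.
By construction, its action on $\g$ is a faithful representation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Each $G_N$ is a finite disjoint union of closed subvarieties of cosets of
$G^\circ$. So the first assertion follows from
Theorem~\ref{thm:structure}(2) applied to $G^\circ$. An algebraic group with
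a faithful representation has, by noetherianity, a faithful
finite-dimensional subrepresentation, so it is affine. A quasi-affine
algebraic group is affine too, since it acts faithfully on its algebra of
regular functions.
\end{proof}

\begin{remark}\label{rem:chevalley}
A connected ind-group need not be an extension of a union of abelian
varieties by an affine ind-group. Let $J$ be an elliptic curve, and embed in
it the group $\mu_{2^\infty}$ of roots of unity of $2$-power order. Let $G_N$
be the central product of $\SL_{2^N}$ and $J$ over $\mu_{2^N}$. The maps
$g\mapsto\operatorname{diag}(g,g)$ induce closed immersions
$G_N\to G_{N+1}$. The connected ind-group $G=\bigcup_NG_N$ contains $J$, so
it is not affine. A homomorphism from $G$ to a commutative ind-group kills
every $\SL_{2^N}$. It therefore kills the dense subgroup $\mu_{2^\infty}$ of
$J$, and is trivial.
\end{remark}

\section{A nonlinear affine ind-group}\label{sec:nonlinear}

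We first construct an ind-group with an infinite-dimensional central torus
whose weights, in all representations, obey a common growth bound. We then
push this torus out along a character that violates the bound.

\subsection{A group with a large central torus}

The algebra in the next lemma combines an analogue of B.~H.~Neumann's
two-generator groups \cite{Ne} with the relations of Leavitt \cite{Le}.

\begin{lemma}\label{lem:algebra}
There is a finitely generated unital associative $\KK$-algebra $R$
containing nonzero pairwise orthogonal central idempotents $p_1,p_2,\ldots$
and elements $a_1,a_2,b_1,b_2$ with
\[
 b_1a_1=b_2a_2=1,\qquad a_1b_1+a_2b_2=1.
\]
\end{lemma}

\begin{proof}
Let $\sigma\in\prod_{m\geq1}\Mat_m(\KK)$ have $m$th component
$\sum_{i<m}E_{i,i+1}$, and let $\tau$ be its transpose. Let $R_0$ be the
unital subalgebra they generate. The element
$(1-\tau\sigma)\sigma^{m-1}(1-\sigma\tau)$ has $m$th component $E_{1m}$, and
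its other components vanish. Multiplying it on both sides by powers of
$\tau$, we see that $R_0$ contains the factor $\Mat_m(\KK)$. Let $p_m$ be the
identity of that factor.

For an infinite-dimensional vector space $U$, an isomorphism
$U\simeq U\oplus U$ gives inclusions $a_1,a_2$ and projections $b_1,b_2$ in
$\End(U)$ satisfying the stated relations. Let $L$ be the algebra they
generate. We take $R:=R_0\otimes L$.
\end{proof}

Set $A:=\Mat_3(R)$ and $P:=\GL_3(R)$. The map $g\mapsto(g,g^{-1})$ identifies
$P$ with a closed subset of $A\times A$ and makes it an affine ind-group.
It has the central one-parameter subgroups
\[
 z_m:\Gm\longrightarrow P,\qquad z_m(s):=1+(s-1)p_m.
\]
The images of $z_1,\ldots,z_M$ generate a torus $T_M\simeq\Gm^M$. We set
$T:=\bigcup_MT_M$.

\subsection{Bounds on central weights}

Let $V$ be a representation of $P^\circ$. For $r\in R$ and $i\neq j$, let
$X_{ij}(r)$ be the locally nilpotent operator on $V$ that generates the
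action of the subgroup $s\mapsto1+srE_{ij}$. For fixed $i,j$, these
operators commute and depend linearly on $r$.

Fix a finite generating set $F$ of $R$ containing $1$. We say that $v\in V$
has \emph{height at most $n$} if $X_{ij}(r)^nv=0$ for all $r\in F$ and
$i\neq j$. Every vector has finite height.

\begin{lemma}\label{lem:height}
For $r\in R$ and $n\geq1$, there is an integer $d=d(r,n)$, independent of
$V$, such that $X_{ij}(r)^dv=0$ for all $i\neq j$ and all $v$ of height at
most $n$.
\end{lemma}

\begin{proof}
The elements $r$ for which this holds for every $n$ form a subspace
containing $F$, by the binomial formula. It remains to treat a product $rr'$
of two such elements. Let $\{i,j,k\}=\{1,2,3\}$, and set
\[
 X:=X_{ik}(r),\qquad Y:=X_{kj}(r'),\qquad H:=X_{ij}(rr').
\]
These operators come from a homomorphism of the Heisenberg group to
$P^\circ$. So $[X,Y]=H$, and $H$ commutes with $X$ and $Y$. It suffices to
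prove that
\begin{equation}\label{eq:heisenberg}
 X^av=Y^bv=0\quad\Longrightarrow\quad H^{a(a+b)}v=0.
\end{equation}
This is clear for $a=0$. Let $a\geq1$, and set $c:=a+b$ and $w:=X^{a-1}v$.
The operator $Y^cX^{a-1}$ is a linear combination of the
$X^{a-1-l}H^lY^{c-l}$ with $0\leq l<a$. Hence $Y^cw=0$. Since $Xw=0$, we get
\[
 0=X^cY^cw=c!\,H^cw.
\]
So $H^cv$ is killed by $X^{a-1}$ and by $Y^b$, and \eqref{eq:heisenberg}
follows by induction on $a$.
\end{proof}

\begin{lemma}\label{lem:weights}
For $m,n\geq1$, there is an integer $B(m,n)\geq0$, independent of $V$, with
the following property. If $v\neq0$ has height at most $n$ and
$z_m(s)v=s^kv$ for all $s$, then $|k|\leq B(m,n)$.
\end{lemma}

\begin{proof}
Suppose that $rr'r=r$ and $r'rr'=r'$, and let $i\neq j$. Then $rE_{ij}$,
$r'E_{ji}$, $rr'E_{ii}$ and $r'rE_{jj}$ satisfy the relations of the
$2\times2$ matrix units. They define a homomorphism $\SL_2\to P^\circ$ with
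root operators $X_{ij}(r)$ and $X_{ji}(r')$, and with coroot
\[
 c(s)=1+(s-1)rr'E_{ii}+(s^{-1}-1)r'rE_{jj}.
\]
Let $d:=\max\{d(r,n),d(r',n)\}$. The $d$th powers of both root operators
kill $v$, and hence each of its $c$-weight components. In a rational
$\SL_2$-module, the $|\mu|$th power of one of the root operators is
injective on the space of weight $\mu$. So every $c$-weight $\mu$ occurring
in $v$ satisfies $|\mu|<d$.

We apply this to the three pairs
\[
 (r,r')=(p_m,p_m),\quad(p_ma_1,p_mb_1),\quad(p_ma_2,p_mb_2),
\]
and call their coroots $c_0,c_1,c_2$. Since $a_1b_1$ and $a_2b_2$ are
complementary idempotents,
\[
 c_0(s)c_1(s)^{-1}c_2(s)^{-1}=1+(s-1)p_mE_{jj}.
\]
Do this for $j=1,2,3$, with any choice of $i\neq j$ each time. It expresses
$z_m$ as a product of nine coroots or their inverses. They commute, because
they are diagonal with entries in the commutative algebra $\KK[p_m,a_1b_1]$.
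Evaluating on a nonzero joint weight component of $v$, we find that $k$ is a
signed sum of nine weights, each bounded in terms of $m$ and $n$.
\end{proof}

\subsection{The pushout}

Given integers $k_1,k_2,\ldots$, define $\chi:T\to\Gm$ by
$\chi(z_m(s))=s^{k_m}$, and set
\[
 P_\chi:=(P\times\Gm)\big/\{(z,\chi(z)^{-1})\mid z\in T\}.
\]
The factor $\Gm$ maps injectively to the centre of $P_\chi$, and $z_m(s)$
has the same image as $s^{k_m}\in\Gm$.

\begin{lemma}\label{lem:pushout}
The group $P_\chi$ has the structure of an affine ind-group for which
$P\times\Gm\to P_\chi$ is a morphism.
\end{lemma}

\begin{proof}
Set $I_M:=\bigoplus_{m\leq M}p_mA$ and $I:=\bigcup_MI_M$. For a
finite-dimensional subspace $U\subseteq A$ and all large $M$, we have
$U\cap I\subseteq I_M$. The space $U+\sum_{m\leq M}p_mU$ then has the same
property. So we can choose finite-dimensional subspaces
$1\in U_0\subseteq U_1\subseteq\cdots$ exhausting $A$, and integers
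$M_0<M_1<\cdots$, such that
\[
 U_N\cap I\subseteq I_{M_N},\qquad p_mU_N\subseteq U_N\quad(m\leq M_N).
\]
The affine variety $P_N:=\{g\in P\mid g,g^{-1}\in U_N\}$ is stable under
$T_{M_N}$. This torus acts freely on $P_N\times\Gm$ by
$z(g,s)=(zg,\chi(z)^{-1}s)$. All orbits have the same dimension and hence
are closed. So there is an affine geometric quotient $Q_N$.

Write $T_{M_{N+1}}=T_{M_N}\times T'$ and $I_{M_{N+1}}=I_{M_N}\oplus I'$,
where $T'$ and $I'$ correspond to the indices $M_N<m\leq M_{N+1}$.
Since $U_N\cap I'=0$, there is a linear projection $\pi:A\to U_N$ vanishing
on $I'$. For $g\in P_N$, $z\in T'$ and $h:=gz$, we have
\[
 g=\pi(h),\qquad g^{-1}=\pi(h^{-1}),\qquad
 z=\pi(h^{-1})h,\qquad z^{-1}=\pi(h)h^{-1}.
\]
Thus multiplication $P_N\times T'\to P_{N+1}$ is surjective on coordinate
rings, so it is a closed immersion. It is equivariant under $T_{M_{N+1}}$.
Taking torus invariants is exact, so the induced map
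\[
 Q_N=(P_N\times T'\times\Gm)/T_{M_{N+1}}\longrightarrow Q_{N+1}
\]
is a closed immersion as well.

As a set, $\bigcup_NQ_N=P_\chi$. For large $N'$, multiplication gives a
morphism $(P_N\times\Gm)^2\to Q_{N'}$. It is invariant under
$T_{M_N}\times T_{M_N}$, so it descends to $Q_N\times Q_N$. Inversion
descends in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
The numbers $B(m,n)$ of Lemma~\ref{lem:weights} do not involve $\chi$.
We choose $k_m:=B(m,m)+1$ and let $G$ be the neutral component of $P_\chi$.
It is a connected affine ind-group containing the central subgroup $\Gm$ and
the image of $P^\circ$.

Let $V$ be a representation of $G$. It is the direct sum of its weight
spaces for $\Gm$. Let $v\neq0$ have weight $j$. Regarding $V$ as a
representation of $P^\circ$, we have
\[
 z_m(s)v=s^{jk_m}v\qquad\text{for all }m.
\]
Take $m$ so large that $v$ has height at most $m$. Lemma~\ref{lem:weights}
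gives $|j|\,k_m\leq B(m,m)$, and so $j=0$. Hence $\Gm$ acts trivially on $V$.
\end{proof}

\end{document}
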